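# Universal distribution of the precursors to miscible fingering

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the distribution of the fluctuations that precede miscible viscous fingering from the non-linear Darcy and advection-diffusion equations. For weak noise in a wide cell, the histograms of concentration, longitudinal velocity, stream function and vorticity are proved to converge to one explicit law with no adjustable parameter. Its logarithmic slope has a flat minimum, $q\simeq0.79$, close to the exponents previously fitted to simulations. We also prove that no power law holds at small concentration amplitudes, so that the precursors cannot be $q$-Gaussians of finite support.

---

Twenty years ago, Grosfils and Boon found in simulations that viscous fingers are preceded by fluctuations whose histograms look like power laws, $P(c)\propto|c|^{-q}$, with $q$ between 0.73 and 0.88 [1,2]. They attributed these laws to $q$-Gaussian blobs governed by an effective non-linear diffusion equation, and suggested a link with nonextensive statistics [1,3]. In that description the profile is assumed and $q$ is fitted. This letter has two aims: (i) to deduce the profile and the whole distribution from the equations of motion, and (ii) to decide whether the power law is exact. The link with nonextensivity is taken up at the end.

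The precursor stage is the period during which noise is amplified on a front that still spreads diffusively. Its linear stability has been studied by freezing the base state [4], by expansion in self-similar variables [5] and by non-modal computation [6]. For buoyancy-driven fronts, frozen-time analysis gives growth like $e^{\mathrm{const}\sqrt t}$ [7], and the scaling found in [8], continued to a step profile, gives a most unstable wavenumber of order $t^{-1/3}$. To our knowledge, the distribution of the precursors has not been derived.

Here we freeze nothing and control the non-linear terms. We show that (i) each precursor field becomes a Gaussian wave train along the front, multiplied by an explicit envelope across it; (ii) the histogram of a single realization converges to a law independent of the viscosity ratio and of the noise level; (iii) this law mimics a power law with $q\simeq0.8$ over a decade and a half; and (iv) the true small-amplitude behavior is an inverse law with a logarithmic correction.

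Some of the ingredients are familiar. In scalar mixing, a Gaussian lamella of height $c_m$ is known to have a histogram proportional to $1/(c\sqrt{\ln(c_m/c)})$ [9,10]. Mixtures of Gaussians are the subject of superstatistics [11]. The Gaussian weight used below is that of the self-similar expansion [5], and the passage from linear to non-linear growth follows the bootstrap idea of [12].

Consider a strip, periodic in $x$ with period $L$ and unbounded in $y$. Fluid 1, of concentration $C$ and diffusivity $D$, pushes fluid 2 towards $y>0$ at speed $U$. The drag is $\beta=e^{-RC}$ with $R>0$, as in [4]. In the moving frame, with lengths in units of $D/RU$ and times in units of $D/(RU)^2$,

$$
\partial_tC+\mathbf V\cdot\nabla C=\nabla^2C,\qquad \beta\,(\mathbf V+\mathbf e_y/R)=-\nabla\varpi,\qquad \mathbf V=(-\partial_y\Psi,\partial_x\Psi). \tag{1}
$$

The pressure $\varpi$ and the stream function $\Psi$ are periodic in $x$, and $\mathbf V$ is square integrable. The flat front is $C_0=\frac12\,\mathrm{erfc}(y/2\sqrt t)$, with $g=-\partial_yC_0=(4\pi t)^{-1/2}e^{-y^2/4t}$. At a time $t_0>0$ it is displaced by band-limited white noise:

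$$
C(x,y,t_0)=C_0(y-\epsilon\xi(x),t_0),\qquad \xi=\sqrt{2/L}\sum_{0<k\le1}(\mu_k\cos kx+\nu_k\sin kx). \tag{2}
$$

Here $k\in(2\pi/L)\mathbb N$, and the $\mu_k,\nu_k$ are independent standard Gaussians. A solution is called *regular* if $C-C_0$ and $\mathbf V$ are continuous in time with values in the Sobolev space $H^2$. With an overline for the $x$-average, the fluctuations are

- concentration: $c=C-\overline C$;
- stream function: $\psi=\Psi-\overline\Psi$;
- velocity: $(v_x,v_y)=\mathbf V-\overline{\mathbf V}$;
- vorticity: $\omega=\partial_xv_y-\partial_yv_x$.

The first result gives their shape and distribution at time $t$. Put

$$
k_*=\Big(\frac{\ln t}{24\sqrt\pi\,t}\Big)^{1/3},\qquad w=\Big(\frac{2\sqrt t}{k_*}\Big)^{1/2},\qquad z=\frac yw,\qquad \sigma=\epsilon\,e^{\sqrt{t/\pi}-(3+o(1))k_*^2t}. \tag{3}
$$

The amplitude $\sigma$ is deterministic and is defined exactly in (17).

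**(A)** *Fix $R$, $t_0$ and $N\ge1$. There is an exponent $n$ with the following property. Let $t\to\infty$, with $t\le L\le t^N$ and with any $\epsilon>0$ such that $\sigma\le t^{-n}$. Then, with probability tending to one, (1)–(2) has a regular solution up to time $t$, and*

$$
\frac c\sigma,\ \frac{v_y}\sigma\simeq X(x)\,e^{-z^2/2},\qquad \frac{k_*\psi}\sigma,\ -\frac{\omega}{k_*\sigma}\simeq Y(x)\,e^{-z^2/2},\qquad \frac{k_*w\,v_x}\sigma\simeq Y(x)\,z\,e^{-z^2/2}. \tag{4}
$$

*The sign $\simeq$ means that $(Lw)^{-1}\iint(\text{difference})^2dx\,dy\to0$ in probability. The wave trains are*

$$
X=\sum_k\alpha_k(\mu_k\cos kx+\nu_k\sin kx),\qquad Y=\sum_k\alpha_k(\mu_k\sin kx-\nu_k\cos kx),
$$

*with deterministic weights, $\sum\alpha_k^2=1$, that concentrate at $k/k_*=1$. For every compact interval $I$ not containing 0,*

$$
\frac{\mathrm{area}\{c/\sigma\in I\}}{Lw}\to\int_IP(u)\,du,\qquad P(u)=\frac1{\sqrt{2\pi}}\int_{-\infty}^{\infty}\exp\Big(\frac{z^2}2-\frac{u^2}2e^{z^2}\Big)dz, \tag{5}
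$$

*in probability. The same limit holds for the scaled $v_y$, $\psi$ and $\omega$. For the scaled $v_x$ it holds with $e^{z^2}$ replaced by $e^{z^2}/z^2$ and $e^{z^2/2}$ by $e^{z^2/2}/|z|$.*

The condition on $\sigma$ allows times up to $(1+o(1))\pi\ln^2(1/\epsilon)$. By then the amplitude has grown from $\epsilon$ to an inverse power of $\ln(1/\epsilon)$.

The second result needs neither weak noise, nor a long time, nor a wide cell.

**(B)** *Let $\epsilon\xi$ be any non-constant periodic trigonometric polynomial, and let the solution be regular up to a time $t>t_0$. Then, at that time,*

$$
\mathrm{area}\{|c|>u\}\sim4L\sqrt{t\,\ln(1/u)}\qquad(u\to0). \tag{6}
$$

We first establish the profile (4), in six steps. The running time is $s\in[t_0,t]$. The letter $M$ denotes constants that depend only on $R,t_0,N$ and may change from line to line. Unmarked norms and scalar products are those of $L^2(dy)$. We write

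$$
\beta_0=\beta(C_0),\qquad g_0=(4\pi s)^{-1/2},\qquad \gamma=e^{-y^2/4s},\qquad E(s)=\exp\int_0^sg_0=e^{\sqrt{s/\pi}}.
$$

*(1) The linearized problem.* To first order in $\epsilon$, $C-C_0$ equals

$$
\theta_1=\epsilon\sqrt{2/L}\sum_ke^{-k^2(s-t_0)}f_k(y,s)\,(\mu_k\cos kx+\nu_k\sin kx),
$$

where $f_k=g$ at $s=t_0$ and

$$
\partial_sf=\partial_y^2f+gKf,\qquad K=k^2(k^2+\mathcal H)^{-1},\qquad \mathcal H=-\beta_0^{-1}\partial_y\beta_0\partial_y. \tag{7}
$$

Replacing $f$ by $Kf$ gives the longitudinal velocity. By the maximum principle, $K$ has a positive kernel and $K1=1$. Hence (7) preserves order, and $f\ge g$ because $g$ solves the heat equation. Duhamel's formula bounds $f$ and its derivatives by $g$ times a polynomial in $y$, which justifies the integrations by parts below.

Set $f=e^\ell F$ with $e^\ell=(\gamma/\beta_0)^{1/2}$. Using $\partial_y\ln\beta_0=Rg$, we find $\partial_sF=\mathcal LF$ with $\mathcal L=\mathcal D+g_0B$ and

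$$
\mathcal D=\partial_y^2+(2\ell'\partial_y+\ell'')-\frac{y^2}{16s^2}+\frac{R^2g^2}4,\qquad B=\sqrt\gamma\,\frac{k^2}{k^2-\partial_y^2+W}\,\sqrt\gamma. \tag{8}
$$

Here $\ell'=-y/4s-Rg/2$ and $W=(\sqrt{\beta_0})''/\sqrt{\beta_0}$, so that $|W|\le M/s$ and $-\partial_y^2+W\ge0$. The bracket in $\mathcal D$ is antisymmetric. The operator $B$ is symmetric, satisfies $0\le B\le1$, and increases with $k$. Therefore

$$
\frac d{ds}\ln\|F\|\le g_0\|B\|+\frac Ms,\qquad \|F(s)\|\le t^ME(s). \tag{9}
$$

*(2) A spectral gap.* Introduce

$$
h=\frac1{k\sqrt s},\quad w_k^2=2hs,\quad \eta=\frac y{w_k},\quad \phi=(\pi w_k^2)^{-1/4}e^{-\eta^2/2},\quad \Gamma=g_0h,\quad \lambda=g_0-\frac\Gamma2.
$$

By the resolvent identity, $B$ differs in norm by at most $\sup|W|/k^2\le Mh^2$ from

$$
B_0=e^{-h\eta^2/4}(1+hp^2/2)^{-1}e^{-h\eta^2/4},\qquad p=-i\partial_\eta.
$$

Since $(\eta^2+p^2)\phi=\phi$, Taylor expansion gives $\|(B_0-1+h/2)\phi\|\le Mh^2$.

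We claim that for small $h$,

$$
\langle G,B_0G\rangle\le(1-\tfrac54h)\|G\|^2\qquad\text{if }G\perp\phi. \tag{10}
$$

Otherwise there are $h\to0$ and unit vectors $G_h\perp\phi$ in $L^2(d\eta)$ such that, with $J_h=e^{-h\eta^2/4}G_h$,

$$
\int\frac{1-e^{-h\eta^2/2}}h\,|G_h|^2d\eta+\int\frac{p^2/2}{1+hp^2/2}\,|\hat J_h|^2dp<\frac54.
$$

Then $\|G_h-J_h\|\to0$, and $J_h$ is tight in both $\eta$ and $p$. By the Kolmogorov–Riesz criterion, a subsequence converges to a unit vector $G\perp\phi$. Fatou's lemma gives $\frac12\langle G,(\eta^2+p^2)G\rangle\le\frac54$. This contradicts the second oscillator level, $\frac32$, and proves (10). Splitting along $\phi$ and its complement also gives $\|B\|\le1-h/2+Mh^2$.

For $h\le1$, the norms of $\mathcal D\phi$, $\mathcal D^*\phi$ and $\partial_s\phi$ are at most $M/w_k^2$, and $1/w_k^2=\sqrt\pi\,k^2\sqrt s\,\Gamma$. So, when $h$ and $k^2\sqrt s$ are small,

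$$
\begin{gathered}
\|(\mathcal L-\lambda)\phi\|+\|(\mathcal L^*-\lambda)\phi\|+\|\partial_s\phi\|\le M(h+k^2\sqrt s)\,\Gamma,\\
\langle G,\mathcal LG\rangle\le(\lambda-\Gamma/2)\|G\|^2\quad\text{if }G\perp\phi.
\end{gathered} \tag{11}
$$

*(3) Each relevant mode becomes Gaussian.* For a positive solution put $a=\langle F,\phi\rangle$ and $b=\|F-a\phi\|$. On a time interval where $M(h+k^2\sqrt s)\le\delta$, with a small constant $\delta\le1/8$, (11) gives

$$
\dot a\ge\lambda a-\delta\Gamma(a+b),\qquad \dot b\le(\lambda-\Gamma/2)b+\delta\Gamma a.
$$

With $Z=b-8\delta a$, it follows that

$$
\dot Z\le(\lambda-\Gamma/4)Z,\qquad\text{and}\qquad \dot a\ge(\lambda-2\delta\Gamma)a\ \text{ whenever }b\le a. \tag{12}
$$

Take $k$ in the *band* $\frac12\le\kappa\le2$, where $\kappa=k/k_*$, and let $s_1=k^{-2}\ln t$. On $[s_1,t]$ we may use $\delta=M(\ln t)^{-1/2}$.

The solution that starts from $\phi$ at $s_1$ keeps $Z\le0$, so the second inequality of (12) applies to it throughout. For the actual solution, $f\ge g$ gives $F(s_1)\ge g_0\sqrt{\gamma\beta_0}\ge\phi/t$ for large $t$. Since order is preserved,

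$$
a(s)\ge t^{-1}\exp\int_{s_1}^s(\lambda-2\delta\Gamma). \tag{13}
$$

For $t/2\le s\le t$ we have

$$
\int_{s_1}^s\Gamma=(1+o(1))\frac{\ln t}{6\sqrt\pi\,k}=(1+o(1))\frac{4k_*^2t}\kappa. \tag{14}
$$

On the other hand, (9) gives $\ln\|F(s_1)\|\le M\sqrt{\ln t}/k$, which is of smaller order. By (12) and (13), $Z/a\le o(1)$, so $b\le a$ on $[t/2,t]$.

We now apply (12) again on $[t/2,t]$, where $\delta=t^{-1/7}$ is admissible and $\int\Gamma\ge1/(Mk)$. This gives $b/a\le9t^{-1/7}$ at time $t$. Hence, uniformly in the band,

$$
F_k(t)/\|F_k(t)\|=\phi+O(t^{-1/7})\quad\text{in }L^2. \tag{15}
$$

*(4) Selection of wavenumbers.* Let $A_k(s)=e^{-k^2(s-t_0)}\|F_k(s)\|$. In the band, (13) is a lower bound, and (9) with $\|B\|\le1-h/2+Mh^2$ on $[s_1,t]$ is a matching upper bound. With (14) they give

$$
\ln A_k(t)=\sqrt{t/\pi}-k_*^2t\,[\kappa^2+2/\kappa+o(1)]. \tag{16}
$$

The function $\kappa^2+2/\kappa$ has its unique minimum, 3, at $\kappa=1$.

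Outside the band, $\ln A_k(t)\le\sqrt{t/\pi}-(4-o(1))k_*^2t$. For $\kappa<\frac12$ this follows by bounding $\|B\|$ by its value at $\kappa=\frac12$. For $\kappa>2$ it follows from (9) and $k^2\ge4k_*^2$.

Define

$$
\Sigma^2=\sum_kA_k(t)^2,\qquad \alpha_k=\frac{A_k(t)}\Sigma,\qquad \sigma=\epsilon\,e^{R/4}\sqrt{2/L}\,(\pi w^2)^{-1/4}\,\Sigma. \tag{17}
$$

There are at most $t^N$ modes, and their spacing is $o(k_*)$. So $\sigma$ satisfies (3), and the weight $\sum\alpha_k^2$ outside any fixed neighborhood of $\kappa=1$ vanishes faster than any power of $1/t$.

We also need to know that no single mode dominates. Let $k$ maximize $A_k(t)$, and let $k(1-t^{-1/2})\le k'\le k$. The resolvent identity gives $K_{k'}\ge(k'/k)^2K_k$ as kernels.

Expand $F_k(t)$ in the Dyson series of (7). The term with $j$ factors $gK$ is non-negative, and by (8) its norm is at most $t^M(t/\pi)^{j/2}/j!$. The terms with $j>2\sqrt t$ therefore sum to at most $t^M$, which is negligible. Each other term is reduced by a factor no smaller than $(1-t^{-1/2})^{4\sqrt t}$ when $k$ is replaced by $k'$. Thus $A_{k'}(t)\ge A_k(t)/M$. The number of such $k'$ is at least $Lk/(2\pi\sqrt t)-1\to\infty$, so

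$$
\max_k\alpha_k\to0. \tag{18}
$$

*(5) The linear fields.* In the band, (15) gives $f_k/\|F_k\|=\chi+O(t^{-1/7})$ with $\chi=e^\ell\phi$. Because $w_k\ll\sqrt t$, we have $\chi=e^{R/4}\phi+o(1)$ and $w_k\chi'=-e^{R/4}\eta\phi+o(1)$ in $L^2$. Also $\|\mathcal H\chi\|\le M/w_k^2$.

In the equivalent norm of $L^2(\beta_0dy)$, the spectral theorem for $\mathcal H$ gives

$$
\|K\|\le1,\quad \|\partial_yK\|\le\frac k2,\quad \|(K-1)\chi\|\le\frac{\|\mathcal H\chi\|}{k^2},\quad \|\partial_y(K-1)\chi\|\le\frac{\|\mathcal H\chi\|}{2k}.
$$

Now $kw_k$ is of order $t^{1/12}(\ln t)^{1/6}$, so it diverges but is $o(t^{1/7})$. Hence

$$
Kf_k/\|F_k\|=\chi+o(1),\qquad w_k\,\partial_yKf_k/\|F_k\|=w_k\chi'+o(1).
$$

The linear stream function follows from $\partial_x\psi=v_y$. The linear vorticity is $\partial_x\theta_1+Rg\,v_x$, whose second term has relative size $g_0/(k_*^2w)\to0$.

Take expected squared norms, which add over modes. Modes away from $\kappa=1$ contribute at most a power of $t$ times their weight, and are negligible by step 4. This proves (4) for the linear fields.

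*(6) The non-linear terms.* Norms are now taken over the strip. Let $\theta=C-C_0$, and let $\Pi$ be the orthogonal projector on gradients in $L^2(\beta_0\,dx\,dy)$. The curl of Darcy's law is equivalent to

$$
\nabla\Psi=\Pi\big[(1-e^{-R\theta})(\nabla\Psi+\mathbf e_x/R)\big].
$$

The projector commutes with $\partial_x$, and $\partial_y\Pi\mathbf G=\Pi[\partial_y\mathbf G-Rg(\Pi\mathbf G-\mathbf G)]$. It is therefore bounded on $H^1$ and $H^2$, uniformly in $s$ and $L$. Since $H^2$ is an algebra, for small $\theta$ the contraction principle gives

$$
\|\nabla\Psi-\Pi(\theta\mathbf e_x)\|_{H^2}\le M\|\theta\|_{H^2}^2. \tag{19}
$$

Consequently

$$
\partial_s\theta=\nabla^2\theta+g\,\mathbf e_x\cdot\Pi(\theta\mathbf e_x)+Q,\qquad \|Q\|_{H^1}\le M\|\theta\|_{H^2}^2.
$$

A small $H^2$ solution exists locally, and continues as long as it stays small.

Let $S(s,s')$ be the linear propagator. The energy identity in $L^2(\beta_0\,dx\,dy)$ bounds its growth rate by $g_0+M/s$. Duhamel's formula for the heat equation shows that it gains one derivative at the cost $M(s-s')^{-1/2}$ when $s-s'\le1$. Together these give

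$$
\|S(s,s')\|_{H^1\to H^2}\le t^M\big[1+(s-s')^{-1/2}\big]\,E(s)/E(s'), \tag{20}
$$

and the same bound from $H^2$ to $H^2$ without the bracket.

Put $\mathcal E(s)=\sigma\sqrt{E(s)/E(t)}$. We claim that $\epsilon A_k(s)\le t^M\mathcal E(s)$ for all $k$ and $s$. There are three cases.

- For $s\le t/2$, (3) gives $\epsilon E(s)\le\mathcal E(s)$, and (9) applies.
- For $s\ge t/2$ and $k$ in the band, $b\le a$, and by (12) $e^{-k^2s}a$ grows at a rate at least $g_0/2$. Hence $A_k(s)\le2A_k(t)\sqrt{E(s)/E(t)}$.
- For $s\ge t/2$ and $k$ outside the band, the majorants used in step 4 also grow at a rate at least $g_0/2$, and they end below $\Sigma$.

With probability tending to one, $\sum(\mu_k^2+\nu_k^2)\le L^2$. On this event, the claim and smoothing over a unit time give $\|\theta_1(s)\|_{H^2}\le t^{n_1}\mathcal E(s)$ for some fixed $n_1$. Taylor expansion of (2) gives $\|\theta-\theta_1\|_{H^2}\le t^M\epsilon^2\le t^M\mathcal E(t_0)^2$ at $s=t_0$.

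Suppose that $\|\theta\|_{H^2}\le2t^{n_1}\mathcal E$ up to time $s$. Since $\mathcal E(s')^2E(s)/E(s')=\mathcal E(s)^2$, Duhamel's formula and (20) yield

$$
\|\theta(s)-\theta_1(s)\|_{H^2}\le t^{n_2}\mathcal E(s)^2\le t^{n_2}\sigma\,\mathcal E(s),
$$

with a fixed $n_2$. If $\sigma\le t^{-n}$ and $n>n_1+n_2$, this strictly improves the supposed bound, which therefore holds up to $t$.

By (19) and Poincaré's inequality in $x$, each of the five fluctuations differs from its linear version by at most $t^M\sigma^2$ in $L^2$. All scale factors in (4) are bounded by powers of $t$ times $1/\sigma$. Increasing $n$ completes the proof of (4).

We now pass from the profile to the distribution. Let $\Phi$ be a Lipschitz function with compact support away from 0. Then

$$
|\Phi(u)-\Phi(u')|\le\mathrm{const}\,|u-u'|\,(|u|+|u'|).
$$

By (4) and the Cauchy–Schwarz inequality, the average $(Lw)^{-1}\iint\Phi(c/\sigma)$ differs by $o(1)$ in probability from

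$$
\frac1L\int_0^L\tilde\Phi(X(x))\,dx,\qquad \tilde\Phi(X)=\int\Phi(Xe^{-z^2/2})\,dz.
$$

Each $X(x)$ is a standard Gaussian, so the mean of this quantity is $\int\Phi P\,du$.

The covariance of $X$ is $r(x)=\sum\alpha_k^2\cos kx$. Expansion in Hermite polynomials bounds the covariance of $\tilde\Phi(X)$ by $|r|\,\mathrm{Var}\,\tilde\Phi$. The variance of the spatial average is thus at most a constant times

$$
\big(\overline{r^2}\big)^{1/2}=\Big(\tfrac12\sum\alpha_k^4\Big)^{1/2}\le\max_k\alpha_k,
$$

which vanishes by (18). Approximating the indicator of $I$ from above and below gives (5). The process $Y$ has the same law as $X$, and the argument applies equally to the envelope $ze^{-z^2/2}$. This proves (A).

To compare (5) with a power law, take $u>0$ and put $m=ue^{z^2/2}$. The density and its local exponent are

$$
P(u)=\frac1{\sqrt\pi\,u}\int_u^\infty\frac{e^{-m^2/2}\,dm}{\sqrt{\ln(m/u)}},\qquad q(u)\equiv-\frac{d\ln P}{d\ln u}=\frac{\int_0^\infty m^3e^{-m^2/2}dz}{\int_0^\infty m\,e^{-m^2/2}dz}. \tag{21}
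$$

Let $\Lambda=\ln(1/u)\to\infty$. In the variable $m$, the range $m<\sqrt u$ contributes $O(\sqrt u)$ to these integrals. On the rest we expand $(\Lambda+\ln m)^{-1/2}$. For the half-Gaussian weight, $\langle m^2\rangle=1$ and $\langle m^2\ln m\rangle-\langle\ln m\rangle=1$, so

$$
P(u)\sim\frac1{u\sqrt{2\Lambda}},\qquad q(u)=1-\frac1{2\Lambda}+O(\Lambda^{-2}). \tag{22}
$$

Since also $q(u)\ge u^2$, the exponent attains a minimum smaller than 1. There a log-log plot of $P$ has an inflection point and looks straight. Evaluating (21) by hand with the trapezoidal rule (step $1/8$ in $z$) gives the following values, on which no proof depends.

| $u$ | 0.001 | 0.01 | 0.05 | 0.1 | 0.2 | 0.3 |
|---|---|---|---|---|---|---|
| $q(u)$ | 0.91 | 0.86 | 0.81 | 0.79 | 0.81 | 0.87 |

Between $u=0.01$ and $0.3$, $P$ is proportional to $u^{-0.82}$ within about 2%. The Darcy simulations of [1] gave 0.78 and 0.82 for the two signs of $c$, and 0.83 and 0.88 for those of $\psi$. Their lattice Boltzmann value, $0.73\pm0.05$, is somewhat lower. This comparison is only indicative, because those runs contain few blobs and the limit in (A) is approached slowly.

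It remains to prove (B). We show that far from the front the flow has a negligible effect on $C$. Write $\zeta=\epsilon\xi$ and $\zeta_+=\max\zeta$. Constants may now depend on the solution and on $t$. With $V_m=\sup|\mathbf V|$, the comparison principle gives

$$
0\le C\le C_0\big(y-\zeta_+-V_m(s-t_0),\,s\big).
$$

The velocity decays exponentially, by an energy argument of Saint-Venant type. Let $J(y)=\iint_{y'>y}\beta|\mathbf V|^2$. Write Darcy's law as $\beta\mathbf V+(\beta-1)\mathbf e_y/R=-\nabla(\varpi+y/R)$, multiply by $\mathbf V$, and integrate over $y'>y$. Since $\overline{V_y}=0$, Poincaré's inequality in $x$ bounds the pressure term by $-MJ'$. The remaining term is at most $J/2+M\iint_{y'>y}C^2$. Thus $J\le-MJ'+Me^{-y}$ for $y\ge0$, and $J$ decays exponentially. A bounded set in $H^2$ is uniformly Hölder continuous, so $|\mathbf V|\le Me^{-\varkappa y}$ on $[t_0,t]$ for some $\varkappa>0$.

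Let $\Theta$ be the periodic heat kernel. The solution without flow is

$$
C_h(x,y,s)=\int_0^L\Theta(x-x',s-t_0)\,C_0(y-\zeta(x'),s)\,dx'.
$$

For $y\ge\zeta_+$ it satisfies $|\nabla C_h|\le Mg(y-\zeta_+,s)$. The difference $C-C_h$ vanishes at $t_0$, is bounded by 1, and obeys

$$
(\partial_s+\mathbf V\cdot\nabla-\nabla^2)(C-C_h)=-\mathbf V\cdot\nabla C_h.
$$

Take the barrier $\Xi=e^{M_1s}g(y-\zeta_++2\varkappa t_0,\,s)$. On $y\ge\zeta_+$ the right-hand side above is bounded by $M\Xi$. Because $y|\mathbf V|$ is bounded there, $(\partial_s+\mathbf V\cdot\nabla-\nabla^2)\Xi\ge\Xi$ when $M_1$ is large. The maximum principle then gives, at time $t$,

$$
|C-C_h|\le M\Xi\le Me^{-\varkappa t_0y/t}\,g(y-\zeta_+,t). \tag{23}
$$

For large $y$, the set where $\zeta\ge\zeta_+-1/y$ has length at least $1/(My)$. Hence $\overline{C_h}\ge g(y-\zeta_+,t)/(My^2)$. So (23) is $o(\overline{C_h})$, and $\ln\overline{C_h}\sim-y^2/4t$.

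By Laplace's method, the normalized measures $C_0(y-\zeta(x'),t)\,dx'$ converge as $y\to\infty$ to a probability measure $\mathsf m$ carried by the finitely many global maxima of $\zeta$. Therefore, uniformly in $x$,

$$
c(x,y,t)=\overline{C_h}(y,t)\,[G_+(x)+o(1)],\qquad G_+=L\,\Theta(\cdot,t-t_0)*\mathsf m-1.
$$

The function $G_+$ is analytic. It is not identically zero, because $\mathsf m$ is not uniform and no Fourier coefficient of $\Theta$ vanishes. So it has finitely many zeros.

For every other $x$, the set $\{y>0:|c|>u\}$ has length $(2+o(1))\sqrt{t\ln(1/u)}$. The corresponding upper bound is uniform in $x$, so we may integrate over $x$. The side $y<0$ is treated in the same way, with $1-C$, $\min\zeta$ and $\beta(1)$. Adding the two sides proves (6).

These results bear on the two questions left by [1]: (i) what are the precursors, and (ii) what do they say about nonextensivity?

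(i) By (4), the hills and wells are the crests and troughs of a narrow-band Gaussian wave train. Concentration and longitudinal velocity are in phase. Vorticity is shifted by a quarter of a wavelength, which accounts for the offset between vortices and blobs observed in [1]. The blobs are not radially symmetric, since their aspect ratio $k_*w$ grows without bound.

(ii) A density proportional to $|c|^{-q}$ near zero would make the area in (6) bounded for $q<1$, logarithmic for $q=1$, and algebraic for $q>1$. All three cases are excluded, and so are blobs of finite support. The law (5) is instead a superstatistics in the sense of [11]: the field is Gaussian at each distance from the front, and sampling all distances mixes the variances $\sigma^2e^{-z^2}$. An apparent exponent near 0.8 thus arises with ordinary diffusion alone. These conclusions are proved for Darcy flow with exponential drag in an unbounded strip. Other drag laws, and the full distribution once fingers have formed, are not treated here.
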